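\documentclass[preprint,floatfix,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Universal entanglement on the triangular lattice and throughout 2D symmetry-protected topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Miyake found a state with 2D symmetry-protected topological order (SPTO) that is universal for measurement-based quantum computation (MQC) under Pauli $X$, $Y$, and $Z$ measurements. Their argument needs a special lattice, relies on numerical percolation data, and covers a single point of a phase. Here we prove two stronger results. First, the corresponding qubit state on the triangular lattice, which has been suspected of not being universal at all, is universal using only single-qubit $X$ and $Z$ measurements. Second, for every finite on-site symmetry group, every state in a nontrivial 2D group-cohomology phase becomes universal once its sites are grouped into blocks of constant size. Neither subsystem symmetry nor translation invariance is needed. A nontrivial cohomology class is therefore necessary and sufficient for such a phase to consist entirely of universal resources after blocking.
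\end{abstract}

\maketitle

\section{Introduction}

In measurement-based quantum computation (MQC), a fixed entangled state is consumed by adaptive local measurements \cite{rb,rbb}. Which kinds of many-body order make this process universal? Symmetry-protected topological order (SPTO) \cite{cglw} is a natural candidate, since in 1D it protects a quantum wire throughout a phase \cite{esbd}. Miller and Miyake \cite{mm} took this connection to 2D. They showed that their Union Jack state has nontrivial 2D SPTO and is universal under Pauli measurements, with one percolation step established numerically. They also suggested that computational power might accompany 2D SPTO much more generally.

Two obstacles have stood in the way of this suggestion. The first is the lattice. On the triangular lattice, where the same fixed-point state is most naturally defined, the protocol of \cite{mm} produces only disjoint loops, and it was proposed there that this state may not be universal. Later work treated further cocycles on the Union Jack lattice \cite{mm2}, and qudits of odd prime dimension on the triangular lattice \cite{cpw}. The qubit case remained open, and it has recently been described as not believed to be Pauli universal \cite{kt}. Deterministic Pauli universality \cite{ggm} and universality with only $X$ and $Z$ measurements \cite{tmh} have been obtained on hypergraphs designed for the purpose.

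The second obstacle is the passage from a state to a phase. For global on-site symmetry, universality is known for fixed-point plaquette states, with joint measurements on the several particles of each site \cite{nw}, and for particular deformations of these \cite{wh}. The known SPTO phases that are universal in their entirety rely on rigid subsystem symmetries \cite{rowsn,dw,snber}.

Here we address both obstacles. We prove that the triangular state is universal, and that two Pauli bases suffice. We then prove that every state in every nontrivial 2D group-cohomology phase of a finite group is universal after a finite blocking of sites. The first result keeps the strictest measurement model, while the second relaxes it in order to cover whole phases. Neither proof uses numerical input.

\section{Background}

\subsection{Measurement-based Quantum Computation}

We say that a resource \emph{efficiently simulates} a circuit of size $S$ if, for every $\epsilon>0$, a protocol using $\mathrm{poly}(S,\log(1/\epsilon))$ sites and classical steps reports failure with probability at most $\epsilon$, and otherwise returns an exact sample of the circuit's output. As in \cite{mm}, Pauli universality means efficient simulation of all circuits of Hadamard ($H$) and Toffoli gates, a computationally universal set \cite{shi}, by single-qubit Pauli measurements.

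A graph state is made by applying $CZ$ along the edges of a graph of $\ket{+}$ qubits. We use three standard rules \cite{rbb}. A $Z$ measurement deletes a vertex, up to $Z$ byproducts. An $X$ measurement of the first vertex of a path passes its state to the next vertex and applies $X^sH$, where the outcome $s$ is uniformly random. Finally, if a path has an even number of interior vertices, all of degree two, then measuring them in $X$ replaces the path by an edge, up to $Z$ byproducts and with uniformly random outcomes.

\subsection{Symmetry-Protected Topological Order}

Let $G$ be a finite group. A 3-cocycle is a function $\omega:G^3\to U(1)$ satisfying
\begin{multline}
\omega(h,k,l)\,\omega(g,hk,l)\,\omega(g,h,k)\\
=\omega(gh,k,l)\,\omega(g,h,kl).
\label{eq:cocycle}
\end{multline}
Its class in $\mathcal H^3(G,U(1))$ is written $[\omega]$.

Take a square lattice on a large torus, triangulated by parallel diagonals, with edges pointing right, up, or up and right. Each site carries a spin with basis $\{\ket{x}\}_{x\in G}$, on which $G$ acts by left multiplication. It may also carry ancillas in any representation of $G$ that has an invariant vector. Let $d$ bound the total dimension of a site, and let $u_g$ denote the on-site symmetry. Let $\ket{\mathbf 0}$ be the product state in which every spin is in the uniform superposition and the ancillas are invariant.

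The fixed-point state of \cite{cglw} is $U_\omega\ket{\mathbf 0}$. Here $U_\omega$ applies the phase $\omega(x,x^{-1}y,y^{-1}z)^{\pm1}$ to each triangle with ordered spins $x,y,z$, the sign being the triangle's orientation. Following the finite-depth definition used in \cite{mm}, the \emph{phase} $[\omega]$ consists of the states
\begin{equation}
\ket{\psi}=W U_\omega\ket{\mathbf 0},
\label{eq:phase}
\end{equation}
where $W$ is a finite-depth circuit of local gates, each commuting with the symmetry. The \emph{range} $r\geq1$ of a circuit is an upper bound on the sum, over its layers, of the largest gate diameter in the layer. We do not assume that $W$ is translation invariant or close to the identity.

\section{Pauli Universality of the Triangular State}

The \emph{triangular state} is obtained by placing $\ket{+}$ on every vertex of the triangular lattice and applying $CCZ$ to every triangle. Flipping any one of the three sublattices is a symmetry. The state has the same nontrivial $(\mathbb Z_2)^3$ class as the Union Jack state, since the identification in \cite{mm} uses only the 3-colorability of the lattice.

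\begin{theorem}
\label{thm:tri}
The triangular state is Pauli universal. Moreover, it efficiently simulates every circuit of Hadamard and Toffoli gates using only single-qubit $X$ and $Z$ measurements.
\end{theorem}

Two bases is the minimum, as a single basis leaves no measurement choices with which to program a computation.

Call one sublattice the control sites. They are the faces of a honeycomb lattice, whose vertices we call logical sites. Measuring all control sites in $Z$ leaves a graph state along the domain walls of the outcomes. Only three faces meet at each vertex, so these walls are disjoint loops. This is the obstruction noted in \cite{mm,cpw}.

We get around it by leaving a few control sites unmeasured. With positive probability, nine $X$ measurements force two of them to take opposite values without revealing which is which. The remaining qubit then forms a \emph{bridge} between two nearby walls. Crucially, a failed attempt does no damage. The walls simply take the course that $Z$ measurements would have given them.

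Bridges are rare, but the walls are the interfaces of site percolation on a triangular lattice at density $1/2$, which is exactly critical. A small density of bridges is thus enough to make the network supercritical. We prove this by the enhancement method of Aizenman and Grimmett \cite{ag}. The network supports CNOT circuits, and further unmeasured control sites supply the non-stabilizer state $2\ket0+\ket1$, from which we build exact $H$ and $CCZ$ gates. The full proof is in Appendix~\ref{app:tri}.

\section{Universality Throughout Nontrivial 2D SPTO Phases}

We now group the sites into fixed, disjoint $\ell\times\ell$ blocks and allow measurements within each block. Every block is measured at most twice. The first measurement is independent of the computation, and the second is chosen adaptively.

\begin{theorem}
\label{thm:phase}
There is an absolute constant $C$ with the following property. Let $G$ be finite and $[\omega]$ nontrivial. Then every state of the form~\eqref{eq:phase} efficiently simulates all circuits of CNOT and single-qubit gates, using measurements on blocks of any side
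\begin{equation}
\ell\geq C\,r^3\log d .
\end{equation}
The trivial phase, by contrast, contains a product state, which is not universal under any blocking.
\end{theorem}

The block size is independent of the size of the system and of the computation. The measurement bases depend on $W$, which is assumed known.

The proof has three steps. A symmetric, short-range entangled edge is forbidden when $[\omega]$ is nontrivial \cite{clw,en}. We first make this statement local and quantitative: on every stretch of length $O(r)$, the two sides of a cut are correlated by at least an absolute constant. Next, we combine many stretches to show that the entanglement across a block boundary grows as $\Omega(\ell/r)$, while the ends of that boundary involve only $O(r^2)$ sites. Finally, we treat these ends as a small environment and remove it with an exact error-correcting code \cite{klv}. This leaves perfect Bell pairs between neighboring blocks, independently and with probability at least $0.99$. Such a valence-bond network is universal \cite{vc}. Appendix~\ref{app:phase} gives the details.

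\section{Discussion}

Theorem~\ref{thm:tri} shows that crossing domain walls are not needed for Pauli universality, and removes the apparent counterexample to the link proposed in \cite{mm}. Theorem~\ref{thm:phase} establishes a form of that link for all finite groups. No symmetric finite-depth circuit can remove the computational power of a nontrivial 2D cocycle state, although it may increase the length scale on which our protocol reaches that power.

The block measurements of Theorem~\ref{thm:phase} are not Pauli measurements, and we do not know whether single-site measurements suffice throughout a phase. Our protocol is also tailored to the state, in contrast to the protected wires of \cite{rowsn,dw,snber}. It therefore does not conflict with the argument of \cite{dw} that a global symmetry cannot protect a growing number of logical qubits in that manner. Both theorems have large constant overheads, and neither treats noise or circuits with decaying tails. These are natural directions for further work.

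\appendix

\section{Proof of the Pauli Universality of the Triangular State}
\label{app:tri}

Label the faces by $(i,j)\in\mathbb Z^2$, so that neighbors differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Balls in the graph distance are hexagonal. We call a face white or black when its qubit has value $0$ or $1$, and we call the two classes of logical sites even and odd. In the computational basis the amplitudes are proportional to
\begin{equation}
\prod_{\text{edges }yy'}(-1)^{(c+c')\,yy'},
\label{eq:walls}
\end{equation}
where $c,c'$ are the faces on the two sides of the edge $yy'$. We work well inside a finite patch. The $Z$ values of the faces are independent fair bits, and Eq.~\eqref{eq:walls} is invariant under reversing all colors.

\subsection{Bridges Between Domain Walls}

A \emph{window} is a ball of radius 6 centered on a face in $(20\mathbb Z)^2$. Each window is assigned in advance one of two orientations, related by a rotation through $\pi$ about its center. This rotation exchanges even and odd vertices. In coordinates attached to the window, four faces are special: $a=(0,0)$, $b=(1,0)$, and the \emph{spares} $(\pm3,1)$.

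We measure all non-special faces in $Z$. A window is \emph{eligible} if its measured faces show the following pattern, or its color reverse: the row $j=0$ and the face $k=(1,-1)$ are black, and the background of all other faces is white. We describe the case of a white background. In ineligible windows, we measure the special faces in $Z$ as well.

In an eligible window, name the vertices of the three mutually adjacent hexagons $a,b,k$, in cyclic order, as
\begin{equation}
\begin{aligned}
a&:\ (p',1,2,3,8,p),\\
b&:\ (q',9,2,3,4,q),\\
k&:\ (3,4,5,6,7,8).
\end{aligned}
\end{equation}
The edge $pp'$ borders the black face $(-1,0)$, and $qq'$ borders the black face $(2,0)$. All other outer edges of these hexagons border white faces. Walls therefore leave this region exactly at $p,p',q,q'$. We measure vertices $1,\dots,9$ in $X$, and call the window \emph{successful} if the outcomes are $-$ at $2,3,6$ and $+$ elsewhere.

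\begin{lemma}
\label{lem:bridge}
Success has probability $2^{-8}$ given $a\neq b$, and probability $0$ given $a=b$. After success, measuring $b$ in $X$ replaces the three hexagons by the graph-state edges $pp'$, $qq'$, $pa$, and $aq$, up to $Z$ byproducts.
\end{lemma}

\begin{proof}
If $a=b=0$, vertex 2 lies on no wall. If $a=b=1$, the same holds for vertex 3. An isolated vertex is in the state $\ket+$, so success is impossible in both cases.

If $(a,b)=(1,0)$, the walls are the edge $qq'$ and the path $p',1,2,\dots,8,p$, while vertex 9 is isolated. Write $y_i$ for the value of vertex $i$. The amplitude for success is
\begin{equation*}
\frac{(-1)^{qq'}}{2^{9}}\sum_{y}
(-1)^{p'y_1+y_1y_2+\dots+y_7y_8+y_8p+y_2+y_3+y_6}.
\end{equation*}
The sums over $y_1,y_3,y_5,y_7$ impose $y_2=p'$ and $y_4=y_6=y_8=p'+1$. Together with the sum over $y_9$, they give a factor $2^5$. The amplitude is thus $-2^{-4}(-1)^{pp'+qq'+p}$.

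The case $(a,b)=(0,1)$ is the mirror image under $1\leftrightarrow9$, $4\leftrightarrow8$, $5\leftrightarrow7$, which preserves the required outcomes. It gives $-2^{-4}(-1)^{pp'+qq'+q}$. Hence $b=a+1$, and an $X$ measurement of $b$ with outcome $s$ leaves the phase
\begin{equation*}
(-1)^{pp'+qq'+ap+aq+q+sa},
\end{equation*}
up to an overall sign.
\end{proof}

We call the path $p,a,q$ a bridge. (For other uses of $X$ measurements to turn hyperedges into ordinary edges, see \cite{ggm}.) If the attempt fails, we measure all four special faces in $Z$. These measurements commute with the nine already made. The result is therefore the usual domain-wall graph state, in which nine vertices happen to have been measured early in $X$.

Let $\Gamma$ be the following graph. In each successful window, give $a$, $b$, $k$, and the spares the background color. Take all domain walls of the resulting coloring, and add the bridges. Apart from the spares, which we keep for later, we hold the graph state of $\Gamma$ with some $X$ outcomes already known. By construction:

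\begin{itemize}
\item[(P1)] $\Gamma$ is a bipartite plane graph of maximum degree three. Its vertices of degree three are the bridge ends. The two ends of a bridge have the same class, fixed by the window's orientation.
\item[(P2)] Vertices of degree three and their neighbors are unmeasured, and these neighbors have degree two.
\item[(P3)] The wall running from $p$ through $p'$ reaches a spare hexagon after four steps, passing only vertices of degree two. It enters and leaves that hexagon at two \emph{legs}, which are two steps apart and have the class of $p$. The same holds for $q$.
\end{itemize}

Measuring a spare in $Z$ at most moves the wall to the other side of its hexagon, replacing a path of length two by one of length four. This affects none of the connections used below.

\subsection{Supercriticality of the Bridged Network}

\begin{lemma}
\label{lem:perc}
There are constants $C_1,\kappa>0$, independent of the window orientations, such that a $w\times N$ rectangle with $w\leq N$ is crossed lengthwise by a path of $\Gamma$, except with probability at most $C_1Ne^{-\kappa w}$.
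\end{lemma}

\begin{proof}
The $Z$ values of all faces commute with the $X$ measurements on vertices, so they have a joint distribution. By Lemma~\ref{lem:bridge}, and because different windows are well separated, this distribution can be generated as follows. Color all faces independently and uniformly. Independently \emph{mark} each window with probability $\gamma_0=2^{-8}$. A window is successful exactly when it is eligible, has $a\neq b$, and is marked.

Call a path of faces \emph{open} if it is white and avoids the faces $a,b$ of every successful window with white background.

\emph{Duality.} If the rectangle has no crossing, some curve joins its long sides without meeting $\Gamma$. This curve stays within one color of the coloring that defines $\Gamma$. By symmetry we may take the color to be white, at the cost of a factor of two.

The curve cannot enter the recolored faces of a window with black background. In a successful window with white background, the white faces around $a,b,k$ form two connected arcs, one above and one below the bridge. A curve entering these three hexagons must leave by the same arc, and so can be rerouted along that arc. It can likewise be rerouted around a spare. We obtain an open path of diameter $\Omega(w)-O(1)$, starting at one of $O(N)$ faces. It remains to show that the event $E$, that an open path joins a given face $x_0$ to distance $n$, has exponentially small probability.

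\emph{Interpolation.} Fix a large constant $\rho$, and let $\Lambda$ be the set of faces at distance between $3\rho$ and $n-3\rho$ from $x_0$. Let $\Theta(\beta,\gamma)$ be the probability of $E$ when faces in $\Lambda$ are white with probability $\beta$, other faces are uniform, and marks have probability $\gamma$. We claim that
\begin{equation}
\partial_\beta\Theta\leq-C_2\,\partial_\gamma\Theta
\label{eq:russo}
\end{equation}
for $\beta\in[\frac14,\frac12]$ and $\gamma\in[\frac{\gamma_0}{2},\gamma_0]$, with $C_2$ independent of $n$.

Marks can only hinder $E$. Integrating Eq.~\eqref{eq:russo} along a line, with $\delta=\min(\frac14,\frac{\gamma_0}{2C_2})$, then gives
\begin{equation*}
\Theta(\tfrac12,\gamma_0)\leq\Theta(\tfrac12-\delta,\tfrac{\gamma_0}{2})\leq\Theta(\tfrac12-\delta,0).
\end{equation*}
Site percolation on the triangular lattice has critical density $1/2$ \cite{kesten}, and below it the probability of reaching distance $n$ decays exponentially \cite{ab}. The last expression is at most the probability that a white path crosses $\Lambda$, so the lemma follows from the claim.

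\emph{Proof of the claim.} Call a face $x\in\Lambda$ pivotal if $E$ holds with $x$ white and fails with $x$ black. Call a mark pivotal if changing it changes $E$. By Russo's formula, $\partial_\beta\Theta$ is at most the expected number of pivotal faces, and $-\partial_\gamma\Theta$ equals the expected number of pivotal marks. It suffices to turn any pivotal face into a nearby pivotal mark by changing variables within a bounded distance. Such a map is boundedly many-to-one and changes probabilities by a bounded factor. This local step needs care in enhancement arguments \cite{bbr}, so we give it explicitly.

Let $x$ be pivotal, and let $\mathcal D$ be the ball of radius $\rho$ about the nearest window center. With $x$ black, remove the marks of all windows meeting $\mathcal D$, one at a time. If $E$ begins to hold, we have found a pivotal mark. Otherwise $x$ is still pivotal once they are all removed.

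In that case take an open path realizing $E$ with $x$ white. Let $y$ and $z$ be its first and last faces in $\mathcal D$. Both lie on the boundary ring of $\mathcal D$. Since $E$ fails with $x$ black, no open path realizing $E$ uses only $y$, $z$, and faces outside $\mathcal D$. In particular $y$ and $z$ are distinct and nonadjacent. Choose ring faces $y',z'$ that separate them on the ring.

There are four disjoint paths, in matching cyclic order, that join $y,z$ to the window faces $(0,\pm6)$ and join $y',z'$ to $(\pm6,0)$. They can be chosen to meet the ring and the window only at their endpoints. To see this, first move the four faces to distinct neighbors on the next ring inward. This is possible because each side of the ring has an unselected non-corner face, and the faces on either side of it can step parallel to the inward direction of the corner on their side. On subsequent rings, slide the paths around one at a time until they reach the required corners, and then follow the radial spokes. A bounded number of rings suffices, which fixes $\rho$.

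Color the paths from $y$ and $z$ white. Put the eligible pattern with white background in the central window, with white spares and $a\neq b$. Color the rest of $\mathcal D$ black. Faces outside $\mathcal D$ keep their status, because the other windows meeting $\mathcal D$ are unmarked.

A white path now joins $y$ to $z$ inside $\mathcal D$. The two black paths and the row $j=0$ form a barrier, so every such path uses $a$ or $b$. Hence $E$ holds exactly when the central window is unmarked, and its mark is pivotal.
\end{proof}

\subsection{CNOT Circuits from $X$ and $Z$ Measurements}
\label{app:layout}

We extract a circuit layout from crossing paths, as is usual in percolation-based MQC \cite{kre,browne}. Take horizontal strips numbered $0,1,\dots,m$, of height $w$ and separated by gaps $w$. Take vertical rectangles of width $w$, each spanning two consecutive strips, at horizontal positions also separated by gaps $w$. If there are $M$ strips and rectangles in total, Lemma~\ref{lem:perc} shows that all are crossed, except with probability $\epsilon/2$, for some $w=O(\log(M/\epsilon))$.

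Choose a crossing of each strip and call it a \emph{wire}. Each vertical crossing contains a subpath, called a \emph{rung}, which joins the two wires and meets them only at its ends. These ends have degree three, and lie in the two squares where the rectangle meets the strips. By (P1), we can prescribe the class of each end in advance, by orienting the windows that meet its square.

We repeat the following schedule periodically. Each pair of consecutive wires among $1,\dots,m$ receives one rung from an even to an odd vertex, and one from an odd to an even vertex. There is also one rung from wire 1 to an even vertex $v$ of wire 0.

Wire 0 carries no data. If this last rung reaches $v$ along the branch described in (P3), we shorten it to end at the first leg it meets. Otherwise we extend it along that branch to the nearer leg. We call the result a \emph{feed path}. It joins wire 1 to an even leg of an unmeasured spare. We measure all other spares in $Z$.

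Truncate wires $1,\dots,m$ at their first and last rung ends. Apart from the spare at the end of each feed path, every unused branch leaves the layout at a vertex of degree three. By (P2), we can measure the first vertex of that branch in $Z$. This vertex has degree two and is not part of the layout. The layout is thereby isolated from the rest of $\Gamma$.

We now process the wires from left to right by $X$ measurements. Each step applies $H$ up to a Pauli byproduct. We therefore read the logical state directly at even vertices, and through $H$ at odd vertices. This gives three operations.

\begin{itemize}
\item A rung with ends of opposite class has an even number of interior vertices. Measuring them in $X$ gives a physical $CZ$, which is a logical CNOT controlled by the even end.
\item Measuring instead the two rung vertices next to its ends in $Z$, as (P2) allows, removes the rung.
\item With its rung removed, a rung end can be measured in $Z$. This measures logical $Z$ at an even vertex and logical $X$ at an odd one. The wire continues in the observed eigenstate.
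\end{itemize}

A vertex that was measured early in $X$ is either discarded or lies where this protocol prescribes $X$ anyway. Its outcome enters only the Pauli frame. All byproducts are Pauli operators, and can be tracked classically.

We can thus run any adaptive circuit built from CNOT gates, $X$ and $Z$ gates, and preparations and measurements in the $X$ and $Z$ bases. We call these CSS circuits. Each period performs at least one chosen operation, and three CNOTs swap adjacent wires.

\subsection{Hadamard and Toffoli Gates}

It remains to supply non-CSS resources, as in the rebit scheme of \cite{delfosse}. Write $\ket{M_t}\propto\ket0+t\ket1$.

Consider the spare $e$ at the end of a feed path. Name its vertices cyclically $z,y_1,z',y_2,y_3,y_4$, where $z$ is the leg on the feed path and $z'$ is the other leg. Its hexagon contributes the exponent
\begin{equation*}
(e+1)(zy_1+y_1z')+e(z'y_2+y_2y_3+y_3y_4+y_4z)
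\end{equation*}
to Eq.~\eqref{eq:walls}. Before processing the layout, we measure $y_1,z',y_2,y_3$ in $Z$, and $e,y_4$ in $X$. With probability $1/16$ all four $Z$ outcomes are $0$, leaving the exponent $ey_4z$. The outcomes $++$ then multiply the amplitude by
\begin{equation*}
\frac14\sum_{e,y_4}(-1)^{ey_4z}=2^{-z}.
\end{equation*}
So with probability $\frac1{16}\cdot\frac58$, independently for each feed path, the path starts with the logical input $\ket{M_{1/2}}$.

We reserve wire 1 for these inputs. To use one, we measure in $Z$ the wire vertex preceding the junction, and measure the feed path in $X$. To reject one, we measure in $Z$ the feed-path vertex next to the junction.

\begin{lemma}
A fixed CSS circuit converts a constant number of copies of $\ket{M_{1/2}}$ into the exact state $CCZ\ket{{+}{+}{+}}$, with a heralded, positive probability.
\end{lemma}

\begin{proof}
The gates $X$ and $Z$ send $t$ to $1/t$ and $-t$. Apply a CNOT to $\ket{M_t}\ket{M_{t'}}$. Finding the target in $\ket0$ leaves $\ket{M_{tt'}}$. Finding the control in $\ket+$ leaves $\ket{M_{t''}}$, where $t''=(t+t')/(1+tt')$. Starting from $1/2$, we thus obtain $2$, then $16$, then $32/257$, and finally $\mu=-2/257$.

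We can also multiply amplitudes by $2^{\pm\pi(x)}$ for any parity $\pi(x)\in\{0,1\}$ of the data bits. To do so, we add that parity to $\ket{M_{2^{\pm1}}}$ by CNOTs and find the latter in $\ket0$. The identity
\begin{equation*}
8x_1x_2x_3x_4=\sum_{\emptyset\neq I\subseteq\{1,2,3,4\}}(-1)^{|I|-1}\bigoplus_{i\in I}x_i
\end{equation*}
then lets us apply the weight $256^{x_1x_2x_3x_4}$. Apply it to $\ket{{+}{+}{+}}\ket{M_\mu}$ and find the last qubit in $\ket+$. The remaining amplitudes are
\begin{equation*}
1+\mu\,256^{x_1x_2x_3}=\tfrac{255}{257}(-1)^{x_1x_2x_3}.\qedhere
\end{equation*}
\end{proof}

A $Z$ measurement on this state gives $CZ\ket{{+}{+}}$ with probability $1/2$. We now use gate teleportation \cite{zlc}. Given $D\ket{{+}\cdots{+}}$ for a diagonal gate $D$, we apply CNOTs from the data and measure the ancillas in $Z$. This applies the phase $D(x\oplus s)$ to the data, with $s$ uniformly random. For $D=CZ$ the correction is a Pauli operator, and for $D=CCZ$ it consists of Pauli and $CZ$ gates. A $CZ$ onto $\ket+$ followed by an $X$ measurement implements $H$. Together, $H$ and $CCZ$ give the Toffoli gate.

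A circuit of size $S$ therefore needs $O(S)$ successful ancilla preparations, each of constant probability. Allowing $O(S+\log(1/\epsilon))$ attempts suffices, except with probability $\epsilon/2$. All failures are heralded and independent of the data. The layout has polynomial size and is found by graph search. This proves Theorem~\ref{thm:tri}.\qed

\section{Proof of Universality Throughout a Phase}
\label{app:phase}

Throughout this appendix $[\omega]$ is nontrivial, and all implied constants are absolute.

\subsection{Reduction to a Chain}

Let $W_\partial$ consist of the gates of $W$ that straddle a block boundary, together with all gates in their causal past. Then $W=(\bigotimes_{\mathsf b}W_{\mathsf b})W_\partial$, where $W_{\mathsf b}$ is symmetric and acts inside the block $\mathsf b$. Let $U_{\mathsf b}$ be the product of the triangle gates of $U_\omega$ inside $\mathsf b$. Unitaries within blocks can be absorbed into the measurement bases, so we may replace $\ket\psi$ by
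\begin{equation*}
\ket\phi=\bigotimes_{\mathsf b}(W_{\mathsf b}U_{\mathsf b})^\dagger\ket\psi
=\Big(\bigotimes_{\mathsf b}U_{\mathsf b}\Big)^{\!\dagger}W_\partial U_\omega\ket{\mathbf 0}.
\end{equation*}
The triangle gates commute, and those away from $W_\partial$ and the block boundaries cancel. Hence $\ket\phi$ is prepared by a circuit of range $R=O(r)$, supported within distance $R$ of the block boundaries. In particular, regions more than $2R$ apart are exactly uncorrelated.

The reduced state of $\ket\psi$ on $\mathsf b$ is symmetric, and $W_{\mathsf b}$ commutes with $u_g$. The reduced state of $\ket\phi$ on $\mathsf b$ is therefore invariant under $N_g=U_{\mathsf b}^\dagger u_g^{\otimes\mathsf b}U_{\mathsf b}$. Set $\theta_g(x,y)=\omega(g,x,x^{-1}y)$. Equation~\eqref{eq:cocycle} gives
\begin{align}
\frac{\omega(x,x^{-1}y,y^{-1}z)}{\omega(gx,x^{-1}y,y^{-1}z)}&=\frac{\theta_g(x,z)}{\theta_g(x,y)\theta_g(y,z)},\label{eq:edge}\\
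\theta_h(x,y)\,\theta_g(hx,hy)&=\theta_{gh}(x,y)\,\frac{\omega(g,h,y)}{\omega(g,h,x)}.\label{eq:tele}
\end{align}
By Eq.~\eqref{eq:edge}, the contributions of interior edges cancel. Thus $N_g$ applies a phase $\theta_g^{\pm1}$ on each boundary edge of $\mathsf b$, followed by $u_g^{\otimes\mathsf b}$. The exponent is constant along each side of the block. Replacing $\omega$ by $\omega^{-1}$ if necessary, we take it to be $+1$ on the side considered.

Fix a vertical side of $\mathsf b$; horizontal sides are treated in the same way. Consider the strip of $2R$ columns centered on this side, omitting the rows within $5R$ of its corners. Let $A$ be the half of the strip in $\mathsf b$, and $B$ the half in the neighboring block. The causal past of $AB$ extends at most $R$ rows further at each end. Call these extra sites $E$.

The state of $AB$ is then a marginal of a pure state $Y\ket{\mathbf0}$ of the chain $ABE$, where $Y$ has range $R$, and
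\begin{equation}
D:=\dim E\leq d^{\,4R^2}.
\label{eq:dimE}
\end{equation}
We write $\rho$ for this pure state, with subscripts for its marginals.

\subsection{Entanglement Forced by the Anomaly}

Put $\xi=3R$. The next lemma is a quantitative form of the edge obstruction of \cite{clw}, and its proof uses the associator of Else and Nayak \cite{en}.

\begin{lemma}
\label{lem:local}
There is an absolute constant $c>0$ such that, for every interval $J$ of $20\xi+1$ rows of $AB$ and every state $\sigma$ on $B_J$,
\begin{equation*}
\|\rho_{A_JB_J}-\rho_{A_J}\otimes\sigma\|_1\geq c .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be this distance, and number the rows of $J$ from $0$ to $20\xi$. Let $x_j$ be the spin of $\mathsf b$ next to the cut in row $j$. Define $T_g$ to apply the phase $\prod_{j=0}^{20\xi-1}\theta_g(x_j,x_{j+1})$, followed by $u_g$ on all sites of $A_J$.

On operators supported in rows $1,\dots,20\xi-1$, conjugation by $T_g$ agrees with conjugation by $N_g$. It therefore preserves their expectations in $\rho_{A_J}\otimes\sigma$. Every such operator $O$ consequently obeys
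\begin{equation}
|\Tr\rho\,T_g^\dagger OT_g-\Tr\rho\,O|\leq2\varepsilon\|O\|.
\label{eq:inv}
\end{equation}

The phases in Eq.~\eqref{eq:tele} telescope, giving
\begin{equation}
T_gT_h=\Omega_{g,h}\,T_{gh}\,\Omega'_{g,h}.
\label{eq:fusion}
\end{equation}
Here $\Omega_{g,h}=\omega(g,h,(gh)^{-1}x_0)^{-1}$ and $\Omega'_{g,h}=\omega(g,h,x_{20\xi})$ are diagonal operators at the two ends. Let $\alpha_g(O)=T_gOT_g^\dagger$. Applying Eq.~\eqref{eq:cocycle} with $l=(ghk)^{-1}x_0$ yields
\begin{equation}
\omega(g,h,k)\,\Omega_{g,h}\Omega_{gh,k}=\alpha_g(\Omega_{h,k})\,\Omega_{g,hk}.
\label{eq:assoc}
\end{equation}

Now conjugate all operators by $Y$, keeping their names, so that the state becomes $\ket{\mathbf0}$. Write $\langle\cdot\rangle$ for expectations in this state. Each $T_g$ acts trivially below row $-\xi$ and spreads supports by at most $\xi$ rows. The operators $\Omega$ lie in rows $[-\xi,\xi]$, and the operators $\Omega'$ lie in rows $[19\xi,21\xi]$.

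Divide the chain into the rows $K\leq\xi$, the middle rows $M=(\xi,15\xi]$, and the rows $F>15\xi$. Let $\tau$ be the state $T_g\ket{\mathbf0}$. By Eq.~\eqref{eq:inv}, it has $M$ in the state $\ket{\mathbf 0}$ with probability at least $1-2\varepsilon$. Since $\tau$ is pure and $\tau_{KF}=\tau_K\otimes\tau_F$, the largest eigenvalues satisfy
\begin{equation*}
\lambda_{\max}(\tau_K)\geq\lambda_{\max}(\tau_{KF})=\lambda_{\max}(\tau_M)\geq1-2\varepsilon .
\end{equation*}
Hence there is a unitary $v_g$ on rows $[-\xi,\xi]$ such that $v_gT_g\ket{\mathbf0}$ has all of $KM$ in the state $\ket{\mathbf0}$ with probability at least $1-4\varepsilon$.

Make the replacements
\begin{equation*}
T_g\to v_gT_g,\qquad
\Omega_{g,h}\to v_g\,\alpha_g(v_h)\,\Omega_{g,h}\,v_{gh}^\dagger ,
\end{equation*}
and redefine $\alpha_g$ accordingly. Direct substitution shows that Eqs.~\eqref{eq:fusion} and~\eqref{eq:assoc} still hold. For the latter one uses $\alpha_g\alpha_h(v_k)=\Omega_{g,h}\alpha_{gh}(v_k)\Omega_{g,h}^\dagger$ for the old operators, which holds because $\Omega'_{g,h}$ commutes with $v_k$. The new $\Omega$ lie in rows $\leq2\xi$.

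By the choice of $v_g$,
\begin{equation}
\langle\alpha_g^{\pm1}(O)\rangle=\langle O\rangle+O(\sqrt\varepsilon)
\label{eq:near}
\end{equation}
for every $O$ of norm at most one in rows $\leq14\xi$. For $\alpha_g^{-1}$ this is immediate, even in rows $\leq15\xi$. Applying that case to $\alpha_g(O)$ gives the other sign.

Let $P$ project rows $\leq2\xi$ onto $\ket{\mathbf0}$. By Eq.~\eqref{eq:fusion}, $\Omega_{g,h}P\Omega_{g,h}^\dagger=\alpha_g\alpha_h\alpha_{gh}^{-1}(P)$. Three uses of Eq.~\eqref{eq:near} give
\begin{equation*}
|\langle\Omega_{g,h}\rangle|^2=\langle\Omega_{g,h}P\Omega_{g,h}^\dagger\rangle=1-O(\sqrt\varepsilon).
\end{equation*}
Let $\lambda_{g,h}$ be the phase of $\langle\Omega_{g,h}\rangle$. Using Eq.~\eqref{eq:near} once more, both $\Omega_{g,h}\ket{\mathbf0}$ and $\alpha_f(\Omega_{g,h})\ket{\mathbf0}$, for any $f\in G$, are within $O(\varepsilon^{1/4})$ of $\lambda_{g,h}\ket{\mathbf0}$. Applying Eq.~\eqref{eq:assoc} to $\ket{\mathbf0}$ now shows that
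\begin{equation*}
\omega(g,h,k)\,\frac{\lambda_{g,h}\lambda_{gh,k}}{\lambda_{h,k}\lambda_{g,hk}}=1+O(\varepsilon^{1/4}).
\end{equation*}

The left side is a cocycle in the class $[\omega]$. If $\varepsilon$ is below a suitable absolute constant, it equals $e^{i\varphi}$ with $|\varphi|<2\pi/5$ everywhere. The additive coboundary of $\varphi$ is a multiple of $2\pi$ and a signed sum of five values of $\varphi$, so it vanishes. Every real 3-cocycle of a finite group is a coboundary, by averaging over its last argument. Thus $[\omega]$ would be trivial, a contradiction.
\end{proof}

We next combine many local constraints into an extensive bound. A related strategy is used for topological codes in \cite{lly}. The strip contains $n=\Omega(\ell/R)$ intervals $J_1,\dots,J_n$ of the above length, separated by more than $2R$. Their joint state is a tensor product.

\begin{lemma}
\label{lem:entropy}
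$\lambda_{\max}(\rho_A)\leq2e^{-nc^2/16}$.
\end{lemma}

\begin{proof}
The states $\rho_{A_{J_i}}\otimes\sigma$ form a convex set. By Lemma~\ref{lem:local} and the minimax theorem, there is a two-outcome test on the rows $J_i$ that $\rho$ passes with some probability $q_i$, while every state in this set passes with probability at most $q_i-c/2$. Perform all $n$ tests, and accept if at least $\sum_iq_i-nc/4$ are passed. Let $Q$ be the accepting POVM element, and put $\eta=e^{-nc^2/8}$.

Hoeffding's inequality gives $\Tr\rho(1-Q)\leq\eta$. It also gives $\Tr Q(\rho_A\otimes\sigma)\leq\eta$ for every state $\sigma$ on $BE$. Indeed, in that state each $A_{J_i}$ is uncorrelated with $B$ and with the earlier test results. The conditional probability of passing test $i$ is therefore at most $q_i-c/2$.

Let $\lambda=\lambda_{\max}(\rho_A)$, and let $\ket\chi$ be the corresponding product of Schmidt vectors across $A|BE$. Then $\lambda\ket\chi\bra\chi\leq\rho_A\otimes\sigma$ for a pure $\sigma$, so $\bra\chi Q\ket\chi\leq\eta/\lambda$. Inserting $1=Q+(1-Q)$ and using Cauchy--Schwarz,
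\begin{equation*}
\sqrt\lambda=|\bra\chi Y\ket{\mathbf0}|\leq\sqrt{\eta/\lambda}+\sqrt\eta .
\end{equation*}
Hence $\lambda\leq2\sqrt\eta$.
\end{proof}

\subsection{Extraction of Exact Bell Pairs}

The following lemma iterates the code construction of Knill, Laflamme, and Viola \cite{klv}.

\begin{lemma}
\label{lem:bell}
For any pure state $\rho$ on $ABE$ with $\dim E=D$, there is a projective measurement on $A$ that heralds an exact Bell pair between a qubit of $A$ and a qubit of $B$, except with probability at most $(D^2+1)^2\lambda_{\max}(\rho_A)$. The two qubits are determined by the outcome.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_{D^2}$ be a Hermitian operator basis on $E$, and define the Hermitian operators $L_k=\Tr_E[\rho_{AE}(1\otimes O_k)]$ on $A$. In any subspace of dimension greater than $(D^2+1)^2$, we can successively choose $D^2+2$ orthonormal vectors $e_i$ with $\bra{e_i}L_k\ket{e_j}=0$ for all $k$ and all $i\neq j$. This is because each chosen vector imposes at most $D^2+1$ linear conditions on the later ones.

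Apply Radon's theorem to the $D^2+2$ points $(\bra{e_i}L_k\ket{e_i})_k\in\mathbb R^{D^2}$. It gives two probability distributions $\pi_0,\pi_1$ on the indices $i$, with disjoint supports and the same barycenter. The vectors $\ket{f_s}=\sum_i\sqrt{\pi_s(i)}\ket{e_i}$ are orthonormal, and each $L_k$ compresses to a scalar on their span. Equivalently,
\begin{equation*}
\bra{f_s}\rho_{AE}\ket{f_{s'}}=\delta_{ss'}\,\sigma_E
\end{equation*}
for some positive operator $\sigma_E$.

Diagonalize $\sigma_E=\sum_j\sigma_j\ket j\bra j$. Projection onto the span of $f_0,f_1$ leaves the unnormalized state
\begin{equation*}
\sum_{s,j}\sqrt{\sigma_j}\,\ket{f_s}_A\ket{s,j}_B\ket j_E ,
\end{equation*}
where the vectors $\ket{s,j}_B$ are orthonormal. The labels $s$ form an exact Bell pair.

Repeat the construction in the orthogonal complement, until its dimension is at most $(D^2+1)^2$. The planes found and the remaining subspace define the measurement. The last outcome has probability at most its rank times $\lambda_{\max}(\rho_A)$.
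\end{proof}

This conclusion concerns only the marginal on $AB$, so it also holds in the 2D state $\ket\phi$. By Eq.~\eqref{eq:dimE} and Lemma~\ref{lem:entropy}, the failure probability is at most
\begin{equation*}
8\,d^{\,16R^2}e^{-nc^2/16}.
\end{equation*}
Since $n=\Omega(\ell/R)$, this is below $0.01$ when $\ell\geq Cr^3\log d$ for a large absolute constant $C$.

\subsection{Computation on the Network of Blocks}

As its first measurement, each block applies Lemma~\ref{lem:bell} on its right and upper sides. Strips belonging to different sides are more than $2R$ apart, so the outcomes are independent. Each measurement is determined by the nearby gates of $W$ alone. We obtain bond percolation of exact Bell pairs on the square lattice of blocks, with bond probabilities at least $0.99$.

A given face starts at most $4\cdot3^{w-1}$ self-avoiding dual paths of length $w$, and each consists of failed bonds with probability at most $0.01^w$. A crossing bound of the form in Lemma~\ref{lem:perc} therefore holds. We find wires and rungs as in Appendix~\ref{app:layout}, now without reference to vertex classes.

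The second measurements carry out valence-bond MQC \cite{vc}. Bell measurements teleport a logical qubit along each wire. A rotated Bell measurement applies any desired single-qubit gate, with the rotation adapted to the current Pauli frame. Entanglement swapping along a rung gives a Bell pair between its end blocks. This pair either implements a CNOT between the two wires, up to Pauli byproducts \cite{ejpp}, or is discarded. Inputs and readout are single-qubit measurements at the ends of the wires.

The operations within each block combine into one measurement, and the layout has size $\mathrm{poly}(S,\log(1/\epsilon))$. This proves the first part of Theorem~\ref{thm:phase}. For the second part, the trivial phase contains $\ket{\mathbf0}$, which remains a product state under every blocking and all measurements within blocks.\qed

\end{document}
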